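\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The twisted second moment of Dirichlet $L$-functions]{The twisted second moment of Dirichlet $L$-functions: exact three-term reciprocity, sharp regularity, and a Gaussian law for prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin proved that the error term in the Conrey--Young reciprocity law is a continuous function of $a/q$ of size $O(a/q)$. We extend this to an exact three-term law for moments with two twists $h,k$ and any modulus $q$. The remainder is an explicit continuous function of size less than $0.77\,hk/q$; the previous bound was $O(\log q)$. We determine the optimal modulus of continuity of Bettin's function and its H\"older exponent at every positive point. Finally, we use the three-term law to prove the conjecture of Bettin and Drappeau that the twisted moments to a single prime modulus are asymptotically Gaussian.
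\end{abstract}

\maketitle

\section{Introduction}

We write $e(x)=e^{2\pi ix}$, $\tau(n)$ for the divisor function, and $\gamma$ for Euler's constant. In a fraction, a bar denotes the inverse modulo the denominator. For a prime $q$ let
\[
M(a,q)=\frac{q^{1/2}}{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}|L(\tfrac12,\chi)|^2\chi(a),
\]
where the sum is over primitive characters. For any $q\ge1$ and $(a,q)=1$, put
\begin{equation}\label{eta}
\eta\Big(\frac aq\Big)=\frac1{\sqrt q}\sum_{d\mid q}\frac d{\varphi(d)}\sum_{\chi\bmod d}|L(\tfrac12,\chi)|^2\chi(a),
\end{equation}
where the inner sum is over all characters. This is a real $1$-periodic function on $\Q$, with $\eta(0)=\zeta(\frac12)^2$ and $\eta(\bar a/q)=\eta(a/q)$. For prime $q$,
\begin{equation}\label{etaM}
\eta(a/q)=M(a,q)+\frac{2\zeta(\frac12)^2}{\sqrt q+1},
\end{equation}
which is the moment $M_0^*(a,q)$ of \cite{B}. Set
\[
P_+(\ell)=\sqrt\ell\,(\log\ell+\gamma-\log8\pi),\qquad P_-(\ell)=-\frac\pi2\sqrt\ell .
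\]

\subsection*{The best previous results}

\emph{One twist.} The reciprocity law of Conrey \cite{C} and Young \cite{Y} reads
\begin{equation}\label{recip}
\eta(a/q)-\eta(-q/a)=P_+(q/a)+\zeta(\tfrac12)^2+\cE(a/q).
\end{equation}
Bettin's main theorem \cite[Theorem 1]{B} states that $\cE$, defined at quotients of distinct primes, extends continuously to $[0,\infty)$ and is $O(x)$ as $x\to0$. He also expanded $\cE$ in terms of moments off the central point \cite[Theorems 2 and 3]{B}. Bettin and Drappeau \cite{BD} deduced local H\"older continuity with exponent $\frac12-\eps$. Drappeau and Nordentoft \cite{DN} obtained the same exponent for general Maass forms.

\emph{Two twists.} Bettin \cite[Corollary 3]{B} related the moment modulo $q$ twisted by $\chi(h)\overline\chi(k)$ to moments modulo $h$ and $k$. His relation holds for distinct primes with $q\ge4hk$ and has error $O(\log q)$. Dasgupta, Khan and Tang \cite{DKT} obtained sharp relations for cusp forms, which are exact in the holomorphic case; their theorems do not cover Dirichlet $L$-functions. An exact analogue over function fields is in \cite{DDL}.

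\emph{Distribution.} The question of the distribution of $M(a,q)$ is raised in \cite{B}. Bettin and Drappeau \cite[Theorem 2.1]{BD} proved a central limit theorem that applies to $\eta(a/q)$ when one averages over both $a$ and $q$. They conjectured \cite[Conjecture 2.2]{BD} that $M(a,q)$ is asymptotically Gaussian for a single prime $q\to\infty$. The fixed-denominator problem is still recorded as open in \cite[\S1]{BDL}.

\subsection*{New results}

Let $B_+=-Y_0$ and $B_-=J_0$, where $Y_0,J_0$ are the usual Bessel functions. For real $x<y$ and $\ell=y-x$, define
\[
R_\pm(x,y)=\sum_{n\ge1}\tau(n)\cos\big(\pi n(x+y)\big)\Big\{2\pi\sqrt\ell\,B_\pm(\pi n\ell)-\sqrt{8/n}\,\cos\Big(\pi n\ell\pm\frac\pi4\Big)\Big\}.
\]

\begin{theorem}\label{T1}
The series $R_\pm$ converge absolutely, are continuous on $\{x<y\}$, and satisfy
\begin{equation}\label{Rbound}
|R_\pm(x,y)|\le\frac{\zeta(3/2)^2}{2\sqrt2\,\pi(y-x)}<\frac{0.77}{y-x}.
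\end{equation}
Let $h,k,q$ be any pairwise coprime positive integers, and choose $a,b\in\Z$ with $bh-ak=q$. Then
\begin{equation}\label{three}
\eta\Big(\pm\frac{h\bar k}q\Big)-\eta\Big(\mp\frac{q\bar k}h\Big)-\eta\Big(\mp\frac{q\bar h}k\Big)=P_\pm\Big(\frac q{hk}\Big)+R_\pm\Big(\frac ah,\frac bk\Big).
\end{equation}
The last term is less than $0.77\,hk/q$ in absolute value.
\end{theorem}

The case $k=1$, $b=0$ contains Bettin's main theorem, and gives the closed formula
\begin{equation}\label{ER}
\cE(x)=R_+(-1/x,0)\qquad(x>0).
\end{equation}
Half the sum and half the difference of the two identities \eqref{three} are the relations for even and odd characters. Thus the error $O(\log q)$ of \cite[Corollary 3]{B} is replaced by the explicit terms from \eqref{etaM} plus $O(hk/q)$, with no primality or size condition. The order $hk/q$ is attained when $h=k=1$, by \eqref{EW} below.

For the next theorem, put $\omega(\delta)=|\delta|^{1/2}\log(2+1/|\delta|)$. Let $\mu(x)\in[2,\infty]$ be the irrationality exponent of an irrational $x$, and let
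\[
\alpha_\cE(x)=\sup\{\alpha\ge0:\ \cE(x+\delta)-\cE(x)=O(|\delta|^\alpha)\text{ as }\delta\to0\}.
\]

\begin{theorem}\label{T2}
\leavevmode
\begin{enumerate}
\item[(i)] For distinct $x,x'\in[0,X]$ we have $\cE(x')-\cE(x)\ll_X\omega(x'-x)$.
\item[(ii)] At no rational $x>0$ is $\cE(x+\delta)-\cE(x)=o(\omega(\delta))$ as $\delta\to0$.
\item[(iii)] The function $\cE$ is differentiable at no point of $(0,\infty)$.
\item[(iv)] At every irrational $x>0$ we have $\alpha_\cE(x)=\frac12+\frac1{\mu(x)}$.
\end{enumerate}
\end{theorem}

Our last result proves the conjecture of Bettin and Drappeau. Put
\[
\sigma(q)=\frac{\sqrt2}\pi(\log q)^{1/2}(\log\log q)^{3/2}.
\]

\begin{theorem}\label{T3}
Let $q\to\infty$ through the primes, and let $a$ be uniformly distributed in $\{1,\dots,q-1\}$. Then $\big(M(a,q),M(-a,q)\big)/\sigma(q)$ converges in law to a pair of independent standard Gaussians. In particular, for every $t\in\R$,
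\[
\frac1{q-1}\#\{1\le a<q:\ M(a,q)\le t\sigma(q)\}\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-s^2/2}\,ds .
\]
\end{theorem}

The proof gives no rate of convergence.

\subsection*{Methods and credit}

Theorem \ref{T1} is proved by Poisson summation in a cone. As in Young \cite{Y}, we start from a sum over $m\equiv an\pmod q$.

The technique for Theorem \ref{T2} is a known one: an automorphic form is viewed as a wavelet transform. It was used for Riemann's function in \cite{J} and for fractional integrals of modular forms in \cite{CPR,P}.

For Theorem \ref{T3}, the three-term law splits $\eta(a/q)$ into a slowly changing function of $a$ and a slowly changing function of $\bar a$. Expansion in $\SL_2(\F_q)$ makes these asymptotically independent. The idea of linking $a$ and $\bar a$ through expansion comes from the work of Moshchevitin, Murphy and Shkredov on Zaremba's conjecture \cite{MMS1,MMS2}. The ergodic argument in Step 1 of Section \ref{S4} is in the spirit of Eagleson \cite{E}.

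\section{The three-term law}

\subsection{A Bessel remainder}

For $\Re z>0$ we have $K_0(z)=\int_1^\infty e^{-zt}(t^2-1)^{-1/2}dt$. Substituting $t=1+s/z$ for $z>0$ and continuing analytically to $|\arg z|<\pi$ gives
\begin{equation}\label{Theta}
K_0(z)=\sqrt{\frac\pi{2z}}\,e^{-z}\Theta(z),\qquad \Theta(z)=\frac1{\sqrt\pi}\int_0^\infty e^{-s}s^{-1/2}\Big(1+\frac s{2z}\Big)^{-1/2}ds .
\end{equation}
Put $H(z)=K_0(z)-\sqrt{\pi/(2z)}\,e^{-z}$. Since $|(1+w)^{-1/2}-1|\le|w|/2$ for $\Re w\ge0$, we get
\begin{equation}\label{Hbound}
|H(z)|\le\tfrac18\sqrt{\pi/2}\;|z|^{-3/2}\qquad(\Re z\ge0,\ z\ne0).
\end{equation}
For $z>0$ one has $K_0(iz)=-\frac\pi2(Y_0(z)+iJ_0(z))$. Hence, term by term,
\begin{equation}\label{RH}
R_+(x,y)-iR_-(x,y)=4\sqrt\ell\sum_{n\ge1}\tau(n)\cos\big(\pi n(x+y)\big)H(\pi in\ell).
\end{equation}
By \eqref{Hbound} this series converges absolutely and locally uniformly, and \eqref{Rbound} holds.

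\subsection{Sums over cones}

Write points of $\PP^1(\Q)$ as reduced fractions, with $\infty=1/0$. For $\alpha=a/h$, $\beta=b/k$ and $p=(u,v)\in\R^2$, put
\[
\Delta(\alpha,\beta)=|ak-bh|,\qquad\Delta(\alpha,p)=|av-hu|.
\]
Both quantities are $\SL_2(\Z)$-invariant. For $\alpha\ne\beta$ define
\[
Z(\alpha,\beta)=\eta(g\beta),\qquad\text{where }g\in\SL_2(\Z),\ g\alpha=\infty .
\]
This is well defined because $\eta$ is periodic, and it is $\SL_2(\Z)$-invariant. If $g(a/q)=\infty$, then $g\infty\equiv-\bar a/q\pmod 1$. Therefore
\begin{equation}\label{Zinf}
Z(\infty,x)=\eta(x),\qquad Z(x,\infty)=\eta(-x).
\end{equation}

We write $S(\eps)\approx c$ if $S(\eps)=c_1\eps^{-1}+c_2\eps^{-1/2}+c+o(1)$ as $\eps\to0^+$, for some constants $c_1,c_2$. This relation is linear and determines $c$. We use two standard expansions as $s\to0^+$:
\begin{align}
G_\chi(s):=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}e^{-ns}&=c_\chi s^{-1/2}+L(\tfrac12,\chi)+O_\chi(s),\label{G}\\
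\sum_{n\ge1}K_0(ns)&=\frac\pi{2s}+\frac12\Big(\gamma+\log\frac s{4\pi}\Big)+o(1).\label{K}
\end{align}
They follow by shifting contours, since the Mellin transforms of the left sides are $\Gamma(w)L(\frac12+w,\chi)$ and $2^{w-2}\Gamma(w/2)^2\zeta(w)$.

Let $I(\alpha,\beta)$ be the open arc of $\PP^1(\R)$ from $\alpha$ to $\beta$ in the increasing direction, so that $I(\infty,x)=(-\infty,x)$. The vectors $(u,v)$ with $u/v\in I(\alpha,\beta)$ form two opposite open cones.

\begin{lemma}\label{cone}
Let $\mathcal C$ be one of these cones, and let $\lambda$ be a linear form that is positive on $\overline{\mathcal C}\setminus\{0\}$. Then
\[
\sum_{p\in\mathcal C\cap\Z^2}\Big(\frac{\Delta(\alpha,\beta)}{\Delta(\alpha,p)\Delta(\beta,p)}\Big)^{1/2}e^{-\eps\lambda(p)}\approx Z(\alpha,\beta).
\]
In particular, for $x\in\Q$ and $A,B>0$,
\begin{equation}\label{model}
\sum_{v\ge1}\ \sum_{\substack{s\in xv+\Z\\ s>0}}\frac{e^{-\eps(Av+Bs)}}{\sqrt{vs}}\approx\eta(x).
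\end{equation}
\end{lemma}

\begin{proof}
By invariance we may take $\alpha=\infty$, $\beta=a/q$ and $\mathcal C=\{v>0,\ av-qu>0\}$. This is the case \eqref{model}. With $n=v$ and $m=av-qu$, the sum becomes
\[
\sqrt q\sum_{\substack{m,n\ge1\\ m\equiv an\ (\mathrm{mod}\ q)}}\frac{e^{-\eps(A'm+B'n)}}{\sqrt{mn}}
\]
for some $A',B'>0$. Group the terms according to $(m,q)=(n,q)=q/d$, and use orthogonality of characters modulo $d$. This gives
\[
\frac1{\sqrt q}\sum_{d\mid q}\frac d{\varphi(d)}\sum_{\chi\bmod d}\chi(a)\,G_{\overline\chi}(A'\eps q/d)\,G_\chi(B'\eps q/d).
\]
Now apply \eqref{G} and compare with \eqref{eta}.
\end{proof}

\subsection{Poisson summation}

\begin{proposition}\label{P5}
For all rationals $x<y$, with $\ell=y-x$,
\begin{align}
Z(y,x)&=\eta(x)+\eta(-y)+P_+(\ell)+R_+(x,y),\label{out}\\
Z(x,y)&=\eta(-x)+\eta(y)+P_-(\ell)+R_-(x,y).\label{in}
\end{align}
\end{proposition}

\begin{proof}
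Put $c=(x+y)/2$. For $p=(u,v)$ put $t=u-cv$ and $\rho=|v|\ell/2$. Then
\[
\frac{\Delta(x,y)}{\Delta(x,p)\Delta(y,p)}=\frac\ell{|t^2-\rho^2|}.
\]
With $\hat f(m)=\int f(t)e(-mt)\,dt$, we use Poisson's formula in the form
\begin{equation}\label{poisson}
\sum_{t\in-cv+\Z}f(t)=\sum_{m\in\Z}\hat f(m)e(-mcv).
\end{equation}
It is valid if $f$ is continuous, decays exponentially, and $\sum|\hat f(m)|<\infty$. Implied constants in this proof may depend on $x$ and $y$.

\emph{Proof of \eqref{out}.} A cone over $I(y,x)$ is $\{t>\rho\}$. By Lemma \ref{cone} with $\lambda=t$,
\[
Z(y,x)\text{ is the constant term of }\ \sqrt\ell\sum_{v\in\Z}\ \sum_{\substack{t\in-cv+\Z\\ t>\rho}}\frac{e^{-\eps t}}{\sqrt{t^2-\rho^2}} .
\]
The terms with $v=0$ contribute $-\sqrt\ell\log(1-e^{-\eps})=-\sqrt\ell\log\eps+o(1)$. For $v\ne0$ and $t>\rho$, write
\[
\frac{e^{-\eps t}}{\sqrt{t^2-\rho^2}}=\frac{e^{-\eps t}}{\sqrt{2\rho(t-\rho)}}+f_v(t),
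\]
and set $f_v(t)=0$ for $t\le\rho$. The number $s=t-\rho$ runs over the positive elements of $-yv+\Z$ when $v>0$, and of $x|v|+\Z$ when $v<0$. Also $t=s+|v|\ell/2$ and $2\rho=|v|\ell$. So by \eqref{model} the first terms contribute $\approx\eta(-y)+\eta(x)$.

The function $f_v$ is continuous, and $\hat f_v(m)=H(\rho(\eps+2\pi im))$. By \eqref{Hbound} we may apply \eqref{poisson}. By \eqref{K} and \eqref{G}, the frequency $m=0$ contributes
\[
2\sqrt\ell\sum_{v\ge1}H(v\ell\eps/2)=c_1\eps^{-1}+c_2\eps^{-1/2}+\sqrt\ell\Big(\gamma+\log\frac{\ell\eps}{8\pi}\Big)+o(1).
\]
Together with the terms $v=0$, this is $\approx P_+(\ell)$.

For $m\ne0$ we have $\hat f_v(m)\ll|mv|^{-3/2}$ uniformly in $\eps$. By dominated convergence, the contribution of these frequencies tends to
\[
\sqrt\ell\sum_{v\ne0}\sum_{m\ne0}e(-mcv)H(\pi im|v|\ell)=4\sqrt\ell\sum_{n\ge1}\tau(n)\cos(2\pi nc)\Re H(\pi in\ell).
\]
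This equals $R_+(x,y)$ by \eqref{RH}, which proves \eqref{out}.

\emph{Proof of \eqref{in}.} A cone over $I(x,y)$ is $\{v>0,\ |t|<\rho\}$. By Lemma \ref{cone} with $\lambda=v$,
\[
Z(x,y)\text{ is the constant term of }\ \sqrt\ell\sum_{v\ge1}e^{-\eps v}\sum_{\substack{t\in-cv+\Z\\ |t|<\rho}}\frac1{\sqrt{\rho^2-t^2}} .
\]
Let $w(s)=s^{-1/2}e^{-\eps s}$ for $s>0$ and $w(s)=0$ for $s\le0$. Now define $f_v$ on $\R$ by
\[
\frac{\mathbf 1_{|t|<\rho}}{\sqrt{\rho^2-t^2}}=\frac{w(\rho+t)+w(\rho-t)}{\sqrt{2\rho}}+f_v(t),
\]
the left side being $0$ for $|t|\ge\rho$. We have $\rho+t=u-xv$ and $\rho-t=yv-u$. So by \eqref{model} the terms involving $w$ contribute $\approx\eta(-x)+\eta(y)$.

The singularities at $t=\pm\rho$ cancel, so $f_v$ is continuous. Its Fourier transform is
\[
\hat f_v(m)=\pi J_0(2\pi m\rho)-2\sqrt{\frac\pi{2\rho}}\;\Re\frac{e(m\rho)}{\sqrt{\eps+2\pi im}} .
\]
For $m\ne0$, replacing $\eps$ by $0$ gives
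\[
\hat f_v(m)=-2\Im H(\pi i|m|v\ell)+O(\eps v^{-1/2}|m|^{-3/2}).
\]
Hence \eqref{poisson} applies. The error terms contribute $\ll\eps\sum_vv^{-1/2}e^{-\eps v}\ll\eps^{1/2}$. By dominated convergence, the contribution of the nonzero frequencies therefore tends to
\[
-4\sqrt\ell\sum_{n\ge1}\tau(n)\cos(2\pi nc)\Im H(\pi in\ell)=R_-(x,y).
\]
Finally, $\sum_{v\ge1}e^{-\eps v}=\eps^{-1}-\frac12+O(\eps)$. So by \eqref{G} the frequency $m=0$ contributes
\[
\sqrt\ell\sum_{v\ge1}e^{-\eps v}\Big(\pi-2\sqrt{\frac\pi{v\ell\eps}}\Big)\approx-\frac\pi2\sqrt\ell=P_-(\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only \eqref{three} remains to be proved. The fractions $x=a/h$ and $y=b/k$ are reduced, and $y-x=q/(hk)$. Also $a\equiv-q\bar k\pmod h$ and $b\equiv q\bar h\pmod k$.

Choose $g=\left(\begin{smallmatrix}A&B\\-k&b\end{smallmatrix}\right)\in\SL_2(\Z)$. Then $gy=\infty$ and $gx=r/q$, where $r=Aa+Bh$. Since
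\[
rk=A(bh-q)+Bhk=h-Aq,
\]
we have $r\equiv h\bar k\pmod q$. By \eqref{Zinf}, $Z(y,x)=\eta(h\bar k/q)$ and $Z(x,y)=\eta(-h\bar k/q)$. Now apply Proposition \ref{P5}.
\end{proof}

We record a consequence for Section \ref{S4}. For any distinct $\alpha,\xi,\beta\in\PP^1(\Q)$, the function $F=Z$ satisfies
\begin{equation}\label{add}
F(\alpha,\beta)=F(\alpha,\xi)+F(\xi,\beta)+O(\ell+\ell^{-1}),\qquad \ell=\frac{\Delta(\alpha,\beta)}{\Delta(\alpha,\xi)\Delta(\xi,\beta)}.
\end{equation}
Indeed, by invariance we may take $\xi=\infty$. Then $\ell=|\alpha-\beta|$, and \eqref{add} follows from Proposition \ref{P5}, \eqref{Zinf} and \eqref{Rbound}.

\section{Proof of Theorem \ref{T2}}

\subsection{Reduction to a Fourier series, and part (i)}

Taylor's formula under the integral in \eqref{Theta} gives, for $z>0$,
\[
\Theta(iz)=1+\frac i{8z}+r(z),\qquad r(z)\ll z^{-2},\quad r'(z)\ll z^{-3}.
\]
Insert this in \eqref{ER} and \eqref{RH}, and use $\sqrt8\cos z\sin(z+\frac\pi4)=1+\cos2z+\sin2z$. For $t>0$ we obtain
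\begin{equation}\label{EW}
\cE(1/t)=\frac{\zeta(\frac32)^2+W(t)}{8\pi t}+U(t),\qquad W(t)=\sum_{n\ge1}\frac{\tau(n)}{n^{3/2}}(\cos2\pi nt+\sin2\pi nt),
\end{equation}
where
\[
U(t)=\sum_{n\ge1}\tau(n)\sqrt{8/n}\,\cos(\pi nt)\Re\big(e^{-i(\pi nt+\pi/4)}r(\pi nt)\big)\ll t^{-2}.
\]
Termwise differentiation shows that $U\in C^1(0,\infty)$ and $U'(t)\ll t^{-2}+t^{-3}$. Thus $\cE(x)-\frac x{8\pi}W(1/x)$ is $C^1$ on $(0,\infty)$, with bounded derivative on $(0,X]$.

The function $W$ is bounded, and
\begin{equation}\label{Wmod}
W(t+\delta)-W(t)\ll\sum_{n\ge1}\frac{\tau(n)}{n^{3/2}}\min(1,n|\delta|)\ll\omega(\delta).
\end{equation}
For $0<x<x'\le X$ and $\delta=x'-x$, it follows that
\[
x'W(1/x')-xW(1/x)\ll\delta+x\,\omega\Big(\frac\delta{xx'}\Big)\ll_X\omega(\delta).
\]
This proves (i); the case $x=0$ follows by continuity.

Since $\mu(1/x)=\mu(x)$, it now suffices to prove (ii)--(iv) with $W$ in place of $\cE$. For (iv), note that (iii) forces both exponents to be at most $1$, so adding a $C^1$ function does not affect them.

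\subsection{Irregularity}

We use the $\SL_2(\Z)$-invariant function
\[
E(t+iy)=\sqrt y\,(\log y+\gamma-\log4\pi)+4\sqrt y\sum_{n\ge1}\tau(n)K_0(2\pi ny)\cos2\pi nt .
\]
It is the completed Eisenstein series at $s=\frac12$; see \cite[Chapter 3]{I}. Uniformly in $t$, we have $E(t+iY)\sim\sqrt Y\log Y$ as $Y\to\infty$. Hence, for reduced fractions $u/v$,
\begin{equation}\label{cusp}
E(u/v+iy)\sim\sqrt Y\log Y\qquad\text{as }Y=1/(v^2y)\to\infty .
\end{equation}

Let
\[
\Psi(\xi)=e^{i\pi\sgn(\xi)/4}|\xi|^{3/2}K_0(2\pi|\xi|),\qquad\psi(s)=\int_\R\Psi(\xi)e(-s\xi)\,d\xi .
\]
Then $\Psi$ is $C^1$, with $\Psi(0)=\Psi'(0)=0$. Moreover $\Psi'$ is absolutely continuous and $\Psi''\in L^1\cap L^{3/2}$. So $\psi$ is bounded, and $s^2\psi(s)\in L^3$ by the Hausdorff--Young inequality. H\"older's inequality and Fourier inversion now give
\[
\int(1+|s|)|\psi(s)|\,ds<\infty,\qquad\int\psi(s)\,ds=\int s\psi(s)\,ds=0 .
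\]
Integrating the series for $W$ termwise, we find that for $0<y<\frac12$,
\begin{equation}\label{wavelet}
E(t+iy)=\frac{\sqrt8}y\int_\R W(t+ys)\psi(s)\,ds+O\big(\sqrt y\log(1/y)\big).
\end{equation}
Any affine function may be subtracted from $W$ in this formula.

\emph{Part (ii).} Suppose that $W(t_0+\delta)-W(t_0)=o(\omega(\delta))$ at a rational $t_0$. We have \eqref{Wmod} and $\omega(ys)\ll(1+|s|)\omega(y)$. So dominated convergence in \eqref{wavelet} gives $E(t_0+iy)=o(y^{-1/2}\log(1/y))$. This contradicts \eqref{cusp}.

\emph{Part (iii).} Suppose that $W$ is differentiable at $t_0$. The difference $W(t_0+\delta)-W(t_0)-W'(t_0)\delta$ is $O(|\delta|)$ on $\R$ and $o(|\delta|)$ at $0$. By \eqref{wavelet} and dominated convergence, $E(z_j)\to0$ for every sequence $z_j\to t_0$ with $|\Re z_j-t_0|\ll\Im z_j$.

On the other hand, $E(z)\ge1$ when $\Im z$ is large, and every point is $\SL_2(\Z)$-equivalent to one with imaginary part at least $\sqrt3/2$. So every point lies within a fixed hyperbolic distance of a point where $E\ge1$. Applying this to the points $t_0+i/j$ gives a contradiction.

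\emph{The upper bound in (iv).} Let $t_0$ be irrational. If $\mu(t_0)=2$, the bound follows from (iii). Otherwise fix $2<\nu<\mu(t_0)$. There are infinitely many reduced fractions $u/v$ with $y:=|t_0-u/v|\le v^{-\nu}$. For these, $Y\ge y^{2/\nu-1}\to\infty$, so \eqref{cusp} gives
\[
E(u/v+iy)\gg y^{1/\nu-1/2}.
\]
If $W(t_0+\delta)-W(t_0)\ll|\delta|^\alpha$ with $0\le\alpha\le1$, then \eqref{wavelet} gives $E(u/v+iy)\ll y^{\alpha-1}$. Hence $\alpha\le\frac12+\frac1\nu$. Now let $\nu\to\mu(t_0)$.

\subsection{The lower bound in (iv)}

If $\mu(t_0)=\infty$, use \eqref{Wmod}. Otherwise fix $\nu>\mu(t_0)\ge2$. Write $\|\cdot\|$ for the distance to $\Z$. There is $c>0$ such that $\|vt_0\|\ge cv^{1-\nu}$ for all integers $v\ge1$.

For $X\ge1$, the hyperbola method gives
\[
T(X,t):=\sum_{n\le X}\tau(n)e(nt)\ll\sum_{m\le\sqrt X}\min\Big(\frac Xm,\frac1{\|mt\|}\Big).
\]
By Dirichlet's theorem, choose a reduced $u/v$ with $v\le2\sqrt X$ and $|vt-u|\le1/(2\sqrt X)$. Let $m\le\sqrt X$. If $v\nmid m$, then $\|mt\|\ge\frac12\|mu/v\|$. If $m=jv$, then $\|mt\|=j\|vt\|$. Therefore
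\[
T(X,t)\ll\Big(\sqrt X+\min\Big(\frac Xv,\frac1{\|vt\|}\Big)\Big)\log2X .
\]

Suppose that $|t-t_0|\le\delta<1$. If $v^\nu\ge c/(2\delta)$, then $X/v\ll X\delta^{1/\nu}$. Otherwise
\[
\|vt\|\ge\|vt_0\|-v\delta\ge\tfrac c2v^{1-\nu},
\]
and the minimum is $\ll\min(X/v,v^{\nu-1})\le X^{1-1/\nu}$. In both cases
\[
T(X,t)\ll\big(X^{1-1/\nu}+X\delta^{1/\nu}\big)\log2X .
\]

Split the series for $W$ at $n=1/\delta$, and apply partial summation uniformly for $|t-t_0|\le\delta$. The part with $n\le1/\delta$ has derivative $O(\delta^{-1/2+1/\nu}\log(2/\delta))$. The part with $n>1/\delta$ is $O(\delta^{1/2+1/\nu}\log(2/\delta))$. Hence
\[
W(t_0\pm\delta)-W(t_0)\ll\delta^{1/2+1/\nu}\log(2/\delta).
\]
Letting $\nu\to\mu(t_0)$ completes the proof of Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T3}}\label{S4}

Let $\Omega_Q$ be the set of rationals in $(0,1]$ with denominator at most $Q$. We use three known results.

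\medskip
\noindent\textbf{(A)} \cite[Theorem 2.1]{BD}. For $x\in\Q$, let $D(x)$ be the value at $s=\frac12$ of the analytic continuation of $\sum\tau(n)e(nx)n^{-s}$. Let $x$ be uniform in $\Omega_Q$. As $Q\to\infty$, the real and imaginary parts of
\[
\frac{\pi D(x)}{(\log Q)^{1/2}(\log\log Q)^{3/2}}
\]
converge jointly in law to independent standard Gaussians.

\medskip
\noindent\textbf{(B)} \cite[Lemma 4]{MMS2}, deduced from \cite[Proposition 7]{MMS1} and based on the method of Bourgain and Gamburd \cite{BG}. There is an absolute $\kappa>0$ such that, for $q$ prime and $A,B\subseteq\F_q$,
\[
\#\{(a,b,j)\in A\times B\times\{1,\dots,N\}:(a+2j)(b+2j)=1\}=\frac{N|A||B|}q+O\big(\sqrt{|A||B|}\,N^{1-\kappa}\big).
\]
The implied constant is absolute. We need this only for fixed $N$ and $q\to\infty$.

\medskip
\noindent\textbf{(C)} The linear action of $\SL_2(\Z)$ on $\R^2$ is ergodic for Lebesgue measure. This is a standard case of Moore's theorem; see \cite[\S2.2]{Zi}.

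\medskip
The following principle passes from averaged denominators to a single prime denominator.

\begin{proposition}\label{transfer}
Let $F$ be a real $\SL_2(\Z)$-invariant function on ordered pairs of distinct points of $\PP^1(\Q)$ that satisfies \eqref{add}. Put $f(x)=F(\infty,x)$. Let $V(Q)\to\infty$, with $V(cQ)/V(Q)\to1$ for each $c>0$. Suppose that $f(x)/V(Q)$, for $x$ uniform in $\Omega_Q$, converges to a law with characteristic function $\phi$. Then, for every $\theta\in\R$,
\[
\frac1{q-1}\sum_{a=1}^{q-1}\exp\Big(\frac{i\theta f(a/q)}{V(\sqrt q)}\Big)\longrightarrow\phi(\theta)^2\qquad(q\to\infty,\ q\text{ prime}).
\]
\end{proposition}

\begin{proof}
The function $f$ is $1$-periodic. The function $F^*(\alpha,\beta)=F(\beta,\alpha)$ satisfies the same hypotheses as $F$, with the same $\phi$. Indeed, $F^*(\infty,a/q)=f(-\bar a/q)$, and $a\mapsto-\bar a$ permutes the reduced residues to each modulus.

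\medskip
\emph{Step 1: the averaged law persists under weights.} Fix $\theta$, and consider the complex measures on $\R^2$ given by
\[
\Lambda_Q=\frac1{Q^2}\sum_{\substack{u,h\in\Z,\ h\ne0\\ \gcd(u,h)=1}}\exp\Big(\frac{i\theta f(u/h)}{V(Q)}\Big)\,\delta_{(u/Q,\,h/Q)} .
\]
The measures $|\Lambda_Q|$ converge vaguely to $6/\pi^2$ times Lebesgue measure. So every sequence $Q\to\infty$ has a subsequence along which $\Lambda_Q$ converges vaguely to a measure with a bounded density $\varrho$. For the same reason, this convergence extends to all bounded, compactly supported, almost everywhere continuous test functions.

By periodicity of $f$, the density $\varrho$ is invariant under $(u,h)\mapsto(u+h,h)$. By \eqref{add}, for $x\ne0$,
\[
f(-1/x)=F(0,x)=F(0,\infty)+f(x)+O(|x|+|x|^{-1}).
\]
So $f(-h/u)-f(u/h)$ is bounded when $(u/Q,h/Q)$ lies in a fixed compact set that avoids the axes. Since $V(Q)\to\infty$, the density $\varrho$ is also invariant, almost everywhere, under $(u,h)\mapsto(-h,u)$.

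These two maps generate $\SL_2(\Z)$. By (C), $\varrho$ is constant almost everywhere. Test against the triangle $0<u\le h\le1$, which has area $\frac12$. Since $|\Omega_Q|\sim3Q^2/\pi^2$, the constant is $6\phi(\theta)/\pi^2$. It does not depend on the subsequence, so
\begin{equation}\label{weights}
\int w\,d\Lambda_Q\longrightarrow\frac6{\pi^2}\,\phi(\theta)\int_{\R^2}w
\end{equation}
for every bounded, compactly supported, almost everywhere continuous $w$.

\medskip
\emph{Step 2: the Farey approximation of a random real number.} For $x\in\R$, let $c_Q(x)$ be the largest fraction not exceeding $x$ with denominator at most $Q$. We claim that, for $x$ uniform in $[0,1)$,
\begin{equation}\label{farey}
\frac{F(c_Q(x),\infty)}{V(Q)}\quad\text{and}\quad\frac{F(\infty,c_Q(x))}{V(Q)}
\end{equation}
each converge to the law with characteristic function $\phi$.

The interval $[0,1)$ is partitioned into $O(Q^2)$ Farey arcs $[u/h,u'/h')$, with $u'h-uh'=1$ and length $1/(hh')$. The pairs $(h,h')$ run exactly once through the coprime pairs with $h,h'\le Q<h+h'$. The matrix $\left(\begin{smallmatrix}u&-u'\\h&-h'\end{smallmatrix}\right)\in\SL_2(\Z)$ sends $\infty$ to $u/h$ and $h'/h$ to $\infty$. Hence $F(u/h,\infty)=f(h'/h)$.

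The characteristic function of the first variable in \eqref{farey} is therefore $\int w\,d\Lambda_Q$, where
\[
w(s,t)=\frac1{st}\,\mathbf 1_{\{s,t\le1<s+t\}},\qquad\int_{\R^2}w=\frac{\pi^2}6 .
\]
This weight is unbounded, so we truncate it. Let $0<\delta\le\frac12$. For each $h\le\delta Q$ there are at most $h$ values of $h'$, and each exceeds $Q/2$. By symmetry,
\begin{equation}\label{short}
\text{the arcs with }\min(h,h')\le\delta Q\text{ have total length at most }4\delta .
\end{equation}
Apply \eqref{weights} to $w\,\mathbf 1_{\{\min(s,t)>\delta\}}$, and then let $\delta\to0$. This proves the claim for the first variable. Applying it to $F^*$ proves it for the second.

\medskip
\emph{Step 3: splitting $f(a/q)$.} Fix an integer $K\ge2$ and put $Q=\sqrt q/K$. We claim that
\begin{equation}\label{split}
f(a/q)=F\big(\infty,c_Q(a/q)\big)+F\big(c_Q(-\bar a/q),\infty\big)+O_K(1)
\end{equation}
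for all $1\le a<q$ with $O(q/K)$ exceptions. The constant in $O(q/K)$ is absolute.

Call $x\in\R$ \emph{good} if both endpoints of its Farey arc have denominator greater than $Q/K$, and $x-c_Q(x)\ge1/(KQ^2)$. For good $x$,
\begin{equation}\label{good}
\Delta(c_Q(x),\infty)\asymp_K\sqrt q,\qquad x-c_Q(x)\asymp_K1/q .
\end{equation}
By \eqref{short}, the points of $[0,1)$ that are not good form $O(Q^2)$ intervals of total length $O(1/K)$. These contain $O(q/K+Q^2)=O(q/K)$ fractions $a/q$. So, with $O(q/K)$ exceptions, both $a/q$ and $-\bar a/q$ are good. Assume this.

Put $x=a/q$ and choose $g\in\SL_2(\Z)$ with $gx=\infty$. Then $x'=g\infty\equiv-\bar a/q\pmod1$. Let
\[
\xi=c_Q(x),\qquad\xi'=c_Q(x'),\qquad\xi''=g\xi .
\]
Let $h$ be the denominator of $\xi$, and put $m=\Delta(\xi,x)=hq(x-\xi)$. By \eqref{good}, both $h$ and $m$ are $\asymp_K\sqrt q$. Apply \eqref{add} to the triple $(\infty,\xi,x)$, for which $\ell=q/(hm)\asymp_K1$. Using invariance, we get
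\begin{equation}\label{split1}
f(x)=F(\infty,\xi)+F(\xi,x)+O_K(1)=F(\infty,\xi)+F(\xi'',\infty)+O_K(1).
\end{equation}

By invariance of $\Delta$, the fraction $\xi''$ has denominator $m$, and $\Delta(\xi'',x')=h$. Hence $|\xi''-x'|=h/(mq)\ll_K1/q$. By \eqref{good} for $x'$, it follows that $|\xi''-\xi'|\ll_K1/q$. Both $\xi'$ and $\xi''$ have denominator $\asymp_K\sqrt q$, so
\[
\Delta(\xi'',\xi')\ll_K1 .
\]
If $\xi''=\xi'$, then \eqref{split1} is \eqref{split}. Otherwise $F(\xi'',\xi')$ is the value of $f$ at a fraction with denominator $\Delta(\xi'',\xi')$, so it is $O_K(1)$. For the triple $(\xi'',\xi',\infty)$ we have
\[
\ell=\frac m{\Delta(\xi'',\xi')\Delta(\xi',\infty)}\asymp_K1 .
\]
So \eqref{add} gives $F(\xi'',\infty)=F(\xi',\infty)+O_K(1)$. This proves \eqref{split}.

\medskip
\emph{Step 4: independence.} Write $V=V(\sqrt q)$, and define functions on $\F_q$ by
\[
\Phi_1(a)=\exp\Big(\frac{i\theta F(\infty,c_Q(a/q))}V\Big),\qquad\Phi_2(b)=\exp\Big(\frac{i\theta F(c_Q(-b/q),\infty)}V\Big).
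\]
In this step all $O$-constants are absolute, and $o(1)$ refers to $q\to\infty$ with $K$ and $\theta$ fixed. By \eqref{split}, since $V\to\infty$,
\begin{equation}\label{e1}
\frac1q\sum_{a=1}^{q-1}e^{i\theta f(a/q)/V}=\frac1q\sum_{a\in\F_q^\times}\Phi_1(a)\Phi_2(\bar a)+O(1/K)+o(1).
\end{equation}

Each $\Phi_r$ has modulus $1$. It is obtained by sampling, at the points $a/q$, a step function on $\R/\Z$ with $O(Q^2)=O(q/K^2)$ jumps. This has two consequences. First, by Step 2 and $V(Q)/V\to1$,
\begin{equation}\label{e2}
\frac1q\sum_{a\in\F_q}\Phi_r(a)=\phi(\theta)+O(K^{-2})+o(1).
\end{equation}
Second, for $1\le j\le K$,
\begin{equation}\label{e3}
\frac1q\sum_{a\in\F_q}|\Phi_r(a-2j)-\Phi_r(a)|\ll\frac{jQ^2}q\le\frac1K .
\end{equation}

Any function with values in $[0,1]$ is the integral over $[0,1]$ of the indicators of its superlevel sets. Any complex function bounded by $1$ is a combination of four such functions with coefficients $\pm1,\pm i$. So (B) with $N=K$ gives, by bilinearity,
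\[
\frac1K\sum_{j=1}^K\frac1q\sum_{a\in\F_q^\times}\Phi_1(a-2j)\Phi_2(\bar a-2j)=\Big(\frac1q\sum_{a\in\F_q}\Phi_1(a)\Big)\Big(\frac1q\sum_{b\in\F_q}\Phi_2(b)\Big)+O(K^{-\kappa}).
\]
By \eqref{e3}, removing the shifts $2j$ changes the left side by $O(1/K)$. Combining this with \eqref{e1} and \eqref{e2}, we obtain
\[
\limsup_{\substack{q\to\infty\\ q\text{ prime}}}\Big|\frac1q\sum_{a=1}^{q-1}e^{i\theta f(a/q)/V(\sqrt q)}-\phi(\theta)^2\Big|\ll K^{-1}+K^{-\kappa}.
\]
The left side does not depend on $K$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Grouping terms as in Lemma \ref{cone} shows that $\eta(a/q)$ is the value at $s=\frac12$ of the analytic continuation of
\[
\sqrt q\sum_{\substack{m,n\ge1\\ m\equiv an\ (\mathrm{mod}\ q)}}(mn)^{-s}.
\]
By \cite[Lemma 7]{B}, which holds for every modulus $q$, this value is $\frac{1-i}2D(a/q)+\frac{1+i}2D(-a/q)$. Thus
\[
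\eta(\pm x)=\Re D(x)\pm\Im D(x)\qquad(x\in\Q).
\]

Fix real $\lambda_1,\lambda_2$ with $\lambda_1^2+\lambda_2^2=1$, and put
\[
F(\alpha,\beta)=\lambda_1Z(\alpha,\beta)+\lambda_2Z(\beta,\alpha).
\]
This function is invariant and satisfies \eqref{add}, and $f(x)=\lambda_1\eta(x)+\lambda_2\eta(-x)$. By (A), the variable $f(x)/\sigma(Q)$ on $\Omega_Q$ converges to a standard Gaussian.

Apply Proposition \ref{transfer} with $V=\sigma$ and $\phi(\theta)=e^{-\theta^2/2}$. By L\'evy's continuity theorem, $f(a/q)/\sigma(\sqrt q)$ converges to a centred Gaussian of variance $2$. Since $\sigma(q)\sim\sqrt2\,\sigma(\sqrt q)$, the variable $f(a/q)/\sigma(q)$ converges to a standard Gaussian. The theorem follows from \eqref{etaM} and the Cram\'er--Wold theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. Bettin, \emph{On the reciprocity law for the twisted second moment of Dirichlet $L$-functions}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1607.05595.

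\bibitem{BD} S. Bettin and S. Drappeau, \emph{Limit laws for rational continued fractions and value distribution of quantum modular forms}, Proc. London Math. Soc. 125 (2022); arXiv:1903.00457.

\bibitem{BDL} S. Bettin, S. Drappeau and J. Lee, \emph{Central values of additive twists of automorphic $L$-series}, arXiv:2610.42008.

\bibitem{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$}, Ann. of Math. 167 (2008).

\bibitem{CPR} F. Chamizo, I. Petrykiewicz and S. Ruiz-Cabello, \emph{The H\"older exponent of some Fourier series}, arXiv:1504.04998.

\bibitem{C} J. B. Conrey, \emph{The mean-square of Dirichlet $L$-functions}, preprint (2007).

\bibitem{DKT} A. Dasgupta, R. Khan and Z. S. Tang, \emph{Reciprocity for $GL(2)$ $L$-functions twisted by Dirichlet characters}, arXiv:2508.12401.

\bibitem{DDL} G. Djankovi\'c, D. Djoki\'c and N. Lelas, \emph{The triple reciprocity law for the twisted second moments of Dirichlet $L$-functions over function fields}, Proc. Amer. Math. Soc. 149 (2021).

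\bibitem{DN} S. Drappeau and A. C. Nordentoft, \emph{Central values of additive twists of Maa{\ss} form $L$-series}, arXiv:2208.14346.

\bibitem{E} G. K. Eagleson, \emph{Some simple conditions for limit theorems to be mixing}, Teor. Veroyatnost. i Primenen. 21 (1976).

\bibitem{I} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{J} S. Jaffard, \emph{The spectrum of singularities of Riemann's function}, Rev. Mat. Iberoamericana 12 (1996).

\bibitem{MMS1} N. Moshchevitin, B. Murphy and I. Shkredov, \emph{Popular products and continued fractions}, Israel J. Math. 238 (2020).

\bibitem{MMS2} N. Moshchevitin, B. Murphy and I. Shkredov, \emph{On Korobov bound concerning Zaremba's conjecture}, arXiv:2212.14646.

\bibitem{P} C. Pastor, \emph{On the regularity of fractional integrals of modular forms}, Trans. Amer. Math. Soc. 372 (2019), 829--857.

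\bibitem{Y} M. P. Young, \emph{The reciprocity law for the twisted second moment of Dirichlet $L$-functions}, Forum Math. 23 (2011); arXiv:0708.2928.

\bibitem{Zi} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
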